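\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Iso{\mathrm{Iso}}
\def\Lie{\mathrm{Lie}}
\def\Ad{\mathrm{Ad}}
\def\ad{\operatorname{ad}}
\def\Der{{}^H\mathrm{Der}}
\def\der{\mathrm{der}}
\def\Free{\mathrm{Free}}
\def\id{\mathrm{id}}
\def\ev{\mathrm{ev}}
\def\HM{{}^H\mathscr{M}}
\def\HA{{}^H\mathscr{A}}
\def\HG{{}^H\mathscr{G}}
\def\sVec{\mathsf{sVec}_{\mathbb{L}}}
\def\bbK{\mathbb{K}}
\def\bbL{\mathbb{L}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
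\def\co{{\boldsymbol{0}}}
\def\EE{\mathcal{E}}
\def\hC{\widehat{C}}
\def\hW{\widehat{W}}
\def\hL{\widehat{L}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\def\sk{\vspace{2mm}}

\title{Braided derivations and the full automorphism group\\
of a cotriangular noncommutative space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Barnes, Schenkel and Szabo identified the Lie algebra of the internal automorphism group
of a toric noncommutative space with its braided derivations. We extend this to every
cotriangular Hopf algebra and, in characteristic zero, from first order to all orders and
then to the whole group: For a normal space whose dimension is neither $1|1$ nor $0|2$,
the internal automorphism group of the space coincides with that of its Lie algebra of
braided derivations. Both exceptions occur.
\end{abstract}

\setcounter{tocdepth}{1}
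\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Many noncommutative spaces have function algebras which are commutative when viewed inside
the comodule category of a cotriangular Hopf algebra $H$. If $H$ is the Hopf algebra of a
torus, one obtains noncommutative tori, Connes-Landi spheres \cite{CL} and noncommutative
toric varieties \cite{CLS}. Other choices of $H$ give Moyal planes, cocycle deformations
along non-Abelian groups, superspaces, and also algebras of exponential growth.
\sk

The vector fields on such a space $X_A$ are the braided derivations $\der(A)$ of its
function algebra $A$. They form a Lie algebra object, which is basic for differential
geometry \cite{BSS2} and gauge theory \cite{ALP} in this setting. Finite symmetries are
harder to describe, since $A$ has few equivariant automorphisms. For toric $H$, Barnes,
Schenkel and Szabo \cite{BSS} overcame this by letting automorphisms depend on a second
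noncommutative space $X_B$ of parameters, called a stage. This produces a sheaf of groups
$\Aut(X_A)$, and their main theorem \cite[Theorem 8.2]{BSS} says that its Lie algebra is
$\der(A)$. Related later work treats Lie algebras of affine group schemes in symmetric
tensor categories \cite{BP} and automorphism functors of proper superschemes \cite{Zubkov}.
Those functors are representable, which $\Aut(X_A)$ usually is not.
\sk

The theorem of \cite{BSS} concerns only the first order neighborhood of the identity, and
only the torus. We strengthen it in three steps. First, it holds for every cotriangular
Hopf algebra over every field (Theorem \ref{theo:first}). Second, in characteristic zero
braided derivations describe $\Aut(X_A)$ to all orders. If $H$ is also cosemisimple,
as it is for a torus, then each nilpotent ideal $I\subseteq B$ gives an exact sequence
\begin{equation}\label{eqn:introseq}
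1\longrightarrow \big(I\otimes\der(A)\big)^{\co}\stackrel{\exp}{\longrightarrow}
\Aut(X_A)(B)\longrightarrow\Aut(X_A)(B/I)\longrightarrow 1~,
\end{equation}
where $(-)^\co$ denotes coinvariants. The point here is surjectivity on the right, which
holds however singular $X_A$ is, and for which both hypotheses are necessary
(Theorem \ref{theo:smooth}). Third, and this is our main result, braided derivations
determine the entire group. For every $H$ in characteristic zero and every normal $X_A$ of
dimension other than $1|1$ and $0|2$, the adjoint representation is an isomorphism of
sheaves of groups
\begin{equation}\label{eqn:intromain}
\Ad\,:\,\Aut(X_A)\stackrel{\simeq}{\longrightarrow}\Aut_{\Lie}\big(\der(A)\big)~.
\end{equation}
The same holds for isomorphisms between two such spaces, so that $\der(A)$ also determines
$X_A$ (Theorem \ref{theo:main}). This covers all noncommutative tori, Connes-Landi spheres
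and Moyal planes. Examples show that neither normality nor the restriction on the
dimension can be dropped.
\sk

The isomorphism \eqref{eqn:intromain} has commutative ancestors, starting with the theorem
of Shanks and Pursell \cite{SP} that a manifold is determined by its vector fields.
Algebraic versions under regularity assumptions are due to Grabowski \cite{Grabowski} and
Skryabin \cite{Skr1}, who also determined the derivations of these Lie algebras
\cite{Skr2}. Siebert \cite{Siebert} proved that normal affine varieties are determined by
their vector fields. See further \cite{KR} for affine space and \cite{GKP} for smooth
supermanifolds. We borrow from this literature the strategy of recognizing points as
subalgebras of finite codimension. For \eqref{eqn:intromain}, however, we need a statement
that allows at the same time singularities, odd coordinates and non-reduced parameter
spaces, and we prove it directly. It is transported to $H$ by Deligne's theorem on fibre
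functors \cite{Deligne}; the use of such theorems for cotriangular Hopf algebras goes back
to Etingof and Gelaki \cite{EG}. The sequence \eqref{eqn:introseq} is an analog of
Cartier's theorem that algebraic group schemes in characteristic zero are smooth, and its
proof adapts standard methods of commutative deformation theory.
\sk

The paper is arranged in the following way. Section \ref{sec:prelim} collects facts on
comodules and provides the fibre functor. Section \ref{sec:spaces} sets up spaces and
automorphism sheaves for general $H$. Section \ref{sec:der} contains the first order
theorem and Section \ref{sec:nil} the exact sequence \eqref{eqn:introseq}. In Section
\ref{sec:adjoint} we establish \eqref{eqn:intromain} and give examples and counterexamples.
The theorem on Lie superalgebras of vector fields on which that section rests is proven in
Appendix \ref{app:technical}.

\section{\label{sec:prelim}Hopf algebra preliminaries}
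Let $\bbK$ be a field and $H$ any Hopf algebra over $\bbK$ with a cotriangular structure
$R$, see \cite{Majid}. The category $\HM$ of left $H$-comodules is symmetric monoidal, with
\begin{equation}
\tau(v\otimes w)=R(w_{(-1)}\otimes v_{(-1)})~w_{(0)}\otimes v_{(0)}~.
\end{equation}
In Sections \ref{sec:prelim}--\ref{sec:adjoint}, the word `morphism' and the symbol $\Hom$
always include $H$-equivariance. We write $V^\co=\Hom(\bbK,V)$ for the coinvariants of $V$.
\sk

We shall use the following standard facts. The tensor product is exact and $(-)^\co$ is
left exact. Every comodule is the directed union of its finite-dimensional subcomodules.
A finite-dimensional comodule $V$ has a dual $V^\ast$, and
$\Hom(V,M)\simeq(M\otimes V^\ast)^\co$. If $H$ is cosemisimple, then $(-)^\co$ is exact and
all comodules are projective. Otherwise some surjection of finite-dimensional comodules
does not split.
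\sk

For a field $\bbL$ of characteristic zero, the category $\sVec$ of super vector spaces is
the comodule category of the cosemisimple cotriangular Hopf algebra $\bbL[\bbZ_2]$. All our
constructions therefore apply to it. The general case is related to this one by the
following result \cite[Propositions 0.5 and 2.1]{Deligne}, see also \cite{Ostrik}.
\begin{theo}[Deligne]\label{theo:deligne}
Let $\mathscr{C}$ be an essentially small rigid Abelian symmetric monoidal category, linear
over an algebraically closed field $k$ of characteristic zero, whose unit object has
endomorphism ring $k$. Suppose that for each object $V$ there is a number $c$ such that
$V^{\otimes n}$ has length at most $c^n$ for all $n$. Then there is an exact $k$-linear
symmetric monoidal functor from $\mathscr{C}$ to the supermodules over some non-zero
supercommutative $k$-algebra.
\end{theo}
\begin{cor}\label{cor:omega}
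If $\mathrm{char}\,\bbK=0$, there are an algebraically closed field $\bbL\supseteq\bbK$ and
a $\bbK$-linear symmetric monoidal functor $\omega:\HM\to\sVec$ which is exact, faithful
and preserves colimits.
\end{cor}
\begin{proof}
Theorem \ref{theo:deligne} applies, with $c=\dim V$, to the finite-dimensional comodules
over $H\otimes\overline{\bbK}$. The values of the resulting functor are dualizable, hence
projective, so it sends short exact sequences to split ones. It thus stays exact after
extending scalars to the algebraic closure $\bbL$ of a residue field. Precompose with
$-\otimes\overline{\bbK}$ and extend to $\HM$ by directed colimits. For finite-dimensional
$V\neq0$ the evaluation $V^\ast\otimes V\to\bbK$ is onto, so $\omega V\neq0$. By exactness
$\omega$ kills no non-zero object and is faithful.
\end{proof}
In characteristic zero we fix one such $\omega$; any choice will do. Being exact and
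faithful, it reflects monomorphisms and isomorphisms. It preserves duals and
finite-dimensionality, but it need not preserve dimensions.

\section{\label{sec:spaces}Cotriangular noncommutative spaces}
The definitions of \cite{BSS} carry over to general $H$ as follows. Let $\HA$ be the
category of algebras in $\HM$ whose product satisfies $\mu\circ\tau=\mu$. Its coproduct is
the braided tensor product $B\otimes A$. Ideals are required to be subcomodules. Modules
are module objects in $\HM$, regarded as bimodules by means of $\tau$. For $B$ in $\HA$ and
a comodule $V$ we abbreviate $V_B:=B\otimes V$.
\sk

The free algebra $\Free(V)$ is the tensor algebra of $V$ modulo the ideal generated by the
image of $\id-\tau$. An algebra $A$ is finitely generated if it is a quotient of
$\Free(V)$ with $\dim V<\infty$. It is finitely presented if moreover
\begin{equation}\label{eqn:presentation}
A=F/(N)~,\qquad F=\Free(V)~,
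\end{equation}
for a finite-dimensional subcomodule $N\subseteq F$. The spaces $X_A$ are the objects of
the category opposite to that of finitely presented algebras.
\sk

Coinvariant elements of an algebra $B$ are central. A Zariski covering of $X_B$ is given by
the localizations $B\to B[s_i^{-1}]$ at finitely many coinvariants $s_i$ with
$\sum_i b_i\,s_i=1$ for some $b_i\in B$. We write $\HG$ for the category of sheaves, viewed
as covariant functors of finitely presented algebras $B$. The functors below make sense
for all $B$ in $\HA$.
\begin{defi}
For finitely presented algebras $A$ and $A'$, let $\Iso(A,A')(B)$ be the set of $B$-linear
algebra isomorphisms $A_B\to A'_B$. For Lie algebra objects $\fr{g}$ and $\fr{g}'$ in
$\HM$, let $\Iso_\Lie(\fr{g},\fr{g}')(B)$ be the set of $B$-linear Lie algebra isomorphisms
$\fr{g}_B\to\fr{g}'_B$. We set
\begin{equation}
\Aut(X_A):=\Iso(A,A)~,\qquad\Aut_\Lie(\fr{g}):=\Iso_\Lie(\fr{g},\fr{g})~.
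\end{equation}
\end{defi}
An algebra morphism $A\to B\otimes A$ is the same as a $B$-linear algebra endomorphism of
$A_B$, so for toric $H$ this is the automorphism group of \cite[Section 6]{BSS}. (There one
composes maps of spaces, which gives the opposite product. Inversion identifies the two
groups.)
\sk

As in \cite{BSS}, a comodule $V$ defines a functor $j(V)(B):=(B\otimes V)^\co$, which is a
module over the ring-valued functor $\underline{K}(B):=B^\co$. The next statement extends
\cite[Theorem A.8]{BSS}.
\begin{propo}\label{propo:j}
The functors $j(V)$, $\Iso(A,A')$ and $\Iso_\Lie(\fr{g},\fr{g}')$ are sheaves, and the
functor $j:\HM\to\mathrm{Mod}_{\underline{K}}(\HG)$ is fully faithful.
\end{propo}
\begin{proof}
For a Zariski covering, the complex of left $B$-modules
\begin{equation}
0\longrightarrow B\longrightarrow\prod_i B[s_i^{-1}]\longrightarrow
\prod_{i,k}B[s_i^{-1},s_k^{-1}]
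\end{equation}
becomes exact after inverting any one $s_i$. A cohomology class in either of the first two
terms is therefore killed by a power of each $s_i$. These powers generate $B$ as a left
ideal, so the complex is exact. It follows that $B\mapsto\Hom(V,B\otimes V')$, the set of
$B$-linear morphisms $V_B\to V'_B$, is a sheaf for all $V,V'$. Compatibility with products
or brackets is an equality between sections of such a sheaf, and local inverses glue by
uniqueness. This proves the first claim.
\sk

Let $\eta:j(V)\to j(V')$ be $\underline{K}$-linear, with $\dim V<\infty$. The functor
$j(V)$ is represented by $B=\Free(V^\ast)$, with universal element
$u\in(V^\ast\otimes V)^\co$. Hence $\eta$ is determined by
$\eta(u)=\sum_k\eta_k\in(B\otimes V')^\co$, where $\eta_k$ has polynomial degree $k$. Adjoin
a coinvariant variable $t$ to $B$. Naturality gives $\eta(t\,u)=\sum_kt^k\,\eta_k$, whereas
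linearity gives $\eta(t\,u)=t\sum_k\eta_k$. Thus $\eta(u)$ lies in
$(V^\ast\otimes V')^\co\simeq\Hom(V,V')$, so $\eta$ comes from a unique morphism $V\to V'$.
For general $V$, apply this to all finite-dimensional subcomodules and use that $j$
preserves directed unions at each stage.
\end{proof}

\section{\label{sec:der}Braided derivations}
Fix a presentation \eqref{eqn:presentation}. For an $A$-module $M$, let $\Der(A,M)$ be the
space of morphisms $v:A\to M$ with $v(a\,a')=v(a)\,a'+a\,v(a')$. Equivalently, $(\id,v)$ is
an algebra morphism to the square-zero extension $A\oplus M$. By the universal property of
$F$, each morphism $u:V\to M$ thus extends uniquely to an element of $\Der(F,M)$.
\sk

Let $d:F\to A\otimes V$ be the extension of $x\mapsto1\otimes x$. The extension of a
general $u$ is then $d$ followed by $a\otimes x\mapsto a\,u(x)$. The restriction of $d$ to
$N$ induces an $A$-linear morphism $A\otimes N\to A\otimes V$. Its transpose over $A$ is the
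Jacobian $J$, and we define $\der(A)$ and $Q$ by the exact sequence
\begin{equation}\label{eqn:jacobian}
0\longrightarrow\der(A)\longrightarrow A\otimes V^\ast\stackrel{J}{\longrightarrow}
A\otimes N^\ast\longrightarrow Q\longrightarrow0~.
\end{equation}
Since $d$ maps the ideal $(N)$ into $A\,d(N)$, the pairing
$D\otimes f\mapsto\langle D,df\rangle$ descends to a morphism
$\ev:\der(A)\otimes A\to A$. For toric $H$ these are the braided derivations
$\sum_iD_i\,\partial_i$ and the evaluation of \cite[Section 8]{BSS}.
\begin{lem}\label{lem:xi}
For every comodule $E$ there is a bijection
\begin{equation}
\big(E\otimes\der(A)\big)^\co\longrightarrow\Der(A,E\otimes A)~,\qquad
e\otimes D\longmapsto\big(a\mapsto e\otimes\ev(D\otimes a)\big)~.
\end{equation}
\end{lem}
\begin{proof}
A derivation $F\to E\otimes A$ descends to $A$ if and only if it kills $N$. By duality and
the definition of $J$, the restriction map $\Der(F,E\otimes A)\to\Hom(N,E\otimes A)$ is
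\begin{equation}\label{eqn:restriction}
\id_E\otimes J\,:\,(E\otimes A\otimes V^\ast)^\co\longrightarrow
(E\otimes A\otimes N^\ast)^\co~.
\end{equation}
Its kernel is $(E\otimes\der(A))^\co$, because $(E\otimes-)^\co$ is left exact.
\end{proof}

A family of $B$-linear braided derivations of $A_B$, parametrized by a comodule $E$, is a
morphism $\beta:E\otimes A_B\to A_B$ which vanishes on $E\otimes B\otimes1$ and satisfies
\begin{equation}
\beta\circ(\id\otimes\mu)=\mu\circ(\beta\otimes\id)
+\mu\circ(\id\otimes\beta)\circ(\tau\otimes\id)~.
\end{equation}
Let $\ev_B:\der(A)_B\otimes A_B\to A_B$ be the $B$-bilinear extension of $\ev$.
\begin{cor}\label{cor:universal}
Composition with $\ev_B$ is a bijection from $\Hom(E,\der(A)_B)$ to the set of such
families.
\end{cor}
\begin{proof}
By passing to directed unions we may assume that $\dim E<\infty$. Transposition identifies
families with derivations $A_B\to E^\ast\otimes A_B$ which vanish on $B$. As $A_B$ is the
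coproduct of $B$ and $A$, these correspond to $\Der(A,E^\ast\otimes B\otimes A)$. Now use
Lemma \ref{lem:xi} for the comodule $E^\ast\otimes B$.
\end{proof}
In particular $\der(A)$ is independent of the presentation. The braided commutator of two
families is again a family, so $\der(A)$ is a Lie algebra object with the usual bracket
\cite{BSS2,BSS,ALP}. Recall that $T_e\Aut(X_A)(B)$ is the kernel of
$\Aut(X_A)(B[\epsilon])\to\Aut(X_A)(B)$, where $\epsilon$ is coinvariant and
$\epsilon^2=0$. We can now remove the torus from \cite[Theorem 8.2]{BSS}.
\begin{theo}\label{theo:first}
For every cotriangular Hopf algebra over any field and every finitely presented $A$, there
is an isomorphism $j(\der(A))\simeq T_e\Aut(X_A)$ of Lie algebras over $\underline{K}$.
It characterizes the comodule $\der(A)$ up to unique isomorphism.
\end{theo}
\begin{proof}
The kernel consists of the maps $\id+\epsilon\,D$, with inverse $\id-\epsilon\,D$, where $D$
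is an equivariant $B$-linear derivation of $A_B$. Its bracket is the commutator of the $D$.
Such $D$ are the families parametrized by $E=\bbK$, so by Corollary \ref{cor:universal} they
form $j(\der(A))(B)$, naturally in $B$ and $B^\co$-linearly. The symmetry is trivial on the
unit object, hence the braided commutator of these families is the ordinary one. The last
claim follows from Proposition \ref{propo:j}.
\end{proof}

In characteristic zero all these constructions commute with $\omega$, since they involve
only tensor products, duals, kernels and colimits. Thus $\omega A$ is a finitely generated
supercommutative algebra, $\omega$ takes \eqref{eqn:jacobian} to the same sequence for
$\omega A$, and
\begin{equation}\label{eqn:omegader}
\omega\big(\der(A)\big)\simeq\der(\omega A)
\end{equation}
compatibly with evaluation, brackets and module structures. By Corollary
\ref{cor:universal}, the right-hand side is the Lie superalgebra of all even and odd
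derivations of $\omega A$.

\section{\label{sec:nil}Nilpotent thickenings}
Let $A$ be finitely presented and let $I$ be a nilpotent ideal of an algebra $B$ in $\HA$.
We study the reduction homomorphism
\begin{equation}\label{eqn:reduction}
\Aut(X_A)(B)\longrightarrow\Aut(X_A)(B/I)~.
\end{equation}
Its kernel is found by combining Lemma \ref{lem:xi} with the classical logarithm argument.
\begin{propo}\label{propo:exp}
If $\mathrm{char}\,\bbK=0$, then $\exp$ is an isomorphism from $(I\otimes\der(A))^\co$,
with the Baker-Campbell-Hausdorff product, onto the kernel of \eqref{eqn:reduction}.
\end{propo}
\begin{proof}
The $B$-linear morphisms $A_B\to A_B$ with image in $I\otimes A$ form a nilpotent
associative algebra $\mathcal{N}$, as they map $I^k\otimes A$ into $I^{k+1}\otimes A$. Hence
$\exp:\mathcal{N}\to\id+\mathcal{N}$ is bijective and obeys the Baker-Campbell-Hausdorff
formula. The kernel of \eqref{eqn:reduction} consists of the multiplicative elements of
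$\id+\mathcal{N}$. If $D\in\mathcal{N}$ is a derivation, then $\exp D$ is multiplicative.
Conversely, if $\exp D$ is multiplicative, then $e^{tD}(a\,a')=e^{tD}(a)\,e^{tD}(a')$ for all
positive integers $t$. Both sides are polynomials in $t$, and their linear terms give the
Leibniz rule. Finally, the derivations in $\mathcal{N}$ form
$\Der(A,I\otimes A)\simeq(I\otimes\der(A))^\co$.
\end{proof}

To find the image we construct an obstruction class. Assume that $H$ is cosemisimple and
$I^2=0$. Put $\overline{B}=B/I$ and let $g\in\Aut(X_A)(\overline{B})$. The square-zero ideal
\begin{equation}
M:=I\otimes A=I\otimes_{\overline{B}}A_{\overline{B}}
\end{equation}
of $A_B$ carries the comodule automorphism $\gamma:=\id_I\otimes_{\overline{B}}g$, which
satisfies $\gamma(a\,m)=g(a)\,\gamma(m)$ for $a\in A_{\overline{B}}$. Since $V$ is
projective, the composite of $F\to A\to A_{\overline{B}}$ with $g$ lifts to an algebra
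morphism $h:F\to A_B$. Then $h(N)\subseteq M$, and we define
\begin{equation}
o(g):=\big[\gamma^{-1}\circ h|_N\big]\ \in\ (I\otimes Q)^\co
\end{equation}
as the image of $\gamma^{-1}\circ h|_N\in\Hom(N,M)\simeq(I\otimes A\otimes N^\ast)^\co$.
\begin{lem}\label{lem:obstruction}
The class $o(g)$ is independent of $h$ and natural in the pair $(B,I)$. It vanishes if and
only if $g$ lifts to $\Aut(X_A)(B)$. In characteristic zero, $\omega(o(g))=o(\omega g)$.
\end{lem}
\begin{proof}
Through $h$, the algebra $F$ acts on $M$ by the standard action twisted by $g$. The other
lifts are therefore exactly the maps $h+\gamma\circ v$ with $v\in\Der(F,I\otimes A)$. They
change $\gamma^{-1}\circ h|_N$ by an arbitrary element of the image of
\eqref{eqn:restriction} for $E=I$. By exactness of $(I\otimes-)^\co$ the cokernel of that
map is $(I\otimes Q)^\co$. So $o(g)$ is well-defined, and it vanishes precisely when some
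lift descends to $A\to A_B$. The $B$-linear extension of such a lift induces $\gamma$ on $M$
and $g$ on $A_B/M$, hence it is invertible. The remaining claims follow by computing the
class with the base change of $h$, or with $\omega h$.
\end{proof}

The comodule $Q$ is in general non-zero for singular $A$. Nevertheless the obstruction
always vanishes in characteristic zero.
\begin{theo}\label{theo:smooth}
The following are equivalent:
\begin{itemize}
\item[(i)] $\mathrm{char}\,\bbK=0$ and $H$ is cosemisimple.
\item[(ii)] The map \eqref{eqn:reduction} is surjective for all finitely presented $A$, all
finitely generated $B$ and all nilpotent ideals $I\subseteq B$.
\end{itemize}
In this case the sequence \eqref{eqn:introseq} is exact.
\end{theo}
\begin{proof}
Assume (i). By induction over the powers of $I$ we may suppose that $I^2=0$, and we must
show that $o(g)=0$. Since $\omega$ is faithful, it suffices to do so in $\sVec$.
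\sk

There, let $\fr{m}$ be a maximal ideal of $B$, let $B'=B/\fr{m}^r$ with $r\geq1$, and let
$I'\subseteq\fr{m}'$ be the images of $I\subseteq\fr{m}$ in $B'$. The residue field of $B'$
is $\bbL$. By Proposition \ref{propo:exp}, the image of $g$ at the stage $B'/I'$ is
$g_0\circ\exp D$, where $g_0$ is defined over $\bbL$ and $D$ is an even element of
$(\fr{m}'/I')\otimes\der(A)$. Lifting $D$ to an even element of $\fr{m}'\otimes\der(A)$ lifts
this automorphism to $B'$. By Lemma \ref{lem:obstruction}, $o(g)$ maps to zero in
$I'\otimes Q$, that is $o(g)\in(I\cap\fr{m}^r)\otimes Q$. Now $B$ is a finite module over its
Noetherian even part, so Krull's intersection theorem gives
\begin{equation}\label{eqn:krull}
\bigcap_{\fr{m},r}\fr{m}^r=0~.
\end{equation}
Hence $o(g)=0$. This proves (ii), and Proposition \ref{propo:exp} gives the rest of
\eqref{eqn:introseq}.
\sk

Suppose that $\mathrm{char}\,\bbK=\ell>0$. Take $A=\bbK[x]/(x^\ell)$,
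$B=\bbK[t]/(t^{\ell+1})$ and $I=(t^\ell)$, with trivial coactions. The automorphism
$x\mapsto x+t$ over $B/I$ does not lift, because $(x+t+t^\ell a)^\ell=t^\ell\neq0$ for all
$a\in A$.
\sk

Suppose that $H$ is not cosemisimple, and choose a non-split surjection $P\to P'$ of
finite-dimensional comodules. Let $E\subseteq P\otimes P'^\ast$ be the preimage of the line
spanned by $\id_{P'}$. This gives a surjection $\lambda:E\to\bbK$ under which $1$ has no
coinvariant preimage. Take $B=\bbK\oplus E$ with $E^2=0$ and $I=\ker\lambda$, so that
$B/I=\bbK[\epsilon]$. Let $A=\bbK[x]$ with $x$ coinvariant. The constant term of a lift of
$x\mapsto x+\epsilon$ would be a coinvariant preimage of $1$, so no lift exists.
\end{proof}

\section{\label{sec:adjoint}The adjoint representation}
From now on $\mathrm{char}\,\bbK=0$. Let $g\in\Iso(A,A')(B)$. By Corollary
\ref{cor:universal} there is a unique morphism $\Ad_g:\der(A)_B\to\der(A')_B$ such that
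\begin{equation}
\ev_B\circ(\Ad_g\otimes g)=g\circ\ev_B~.
\end{equation}
Uniqueness shows that $\Ad_g$ is $B$-linear, preserves brackets, and is compatible with
composition, with change of stage and with $\omega$. We obtain a morphism of sheaves
\begin{equation}\label{eqn:Ad}
\Ad\,:\,\Iso(A,A')\longrightarrow\Iso_\Lie\big(\der(A),\der(A')\big)~.
\end{equation}
\begin{defi}\label{def:normal}
Let $C$ be a finitely generated supercommutative $\bbL$-algebra with module of K\"ahler
differentials $\Omega$. Let $U$ be the open subset of the spectrum of its even part on
which $\Omega$ is locally free over $C$. For $p+q\geq1$, we call $C$ normal of dimension
$p|q$ if $U$ is non-empty and connected, $\Omega$ has rank $p|q$ on $U$, and restriction
$C\to\Gamma(U,C)$ is bijective. A finitely presented algebra $A$ in $\HA$, or the space
$X_A$, is normal of dimension $p|q$ if $\omega A$ is.
\end{defi}
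Connected smooth affine supervarieties other than the point are normal. So are the usual
normal irreducible affine varieties of dimension $p\geq1$, with $q=0$, since their regular
functions extend across the singular locus. We are ready for our main result.
\begin{theo}\label{theo:main}
Let $H$ be any cotriangular Hopf algebra over a field of characteristic zero. Let $A$ and
$A'$ be normal, neither of them of dimension $1|1$ or $0|2$. Then \eqref{eqn:Ad} is an
isomorphism. In particular
\begin{equation}
\Aut(X_A)\simeq\Aut_\Lie\big(\der(A)\big)
\end{equation}
as group objects in $\HG$.
\end{theo}
\begin{proof}
Let $B$ be finitely presented and let $\phi:\der(A)_B\to\der(A')_B$ be a $B$-linear Lie
algebra isomorphism. By \eqref{eqn:omegader} and Theorem \ref{theo:families}, there is a
unique $\omega B$-linear algebra isomorphism $\tilde g:\omega(A_B)\to\omega(A'_B)$ with
$\omega\phi=\Ad_{\tilde g}$, and it satisfies
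\begin{equation}\label{eqn:semilinear}
(\omega\phi)(f\,D)=\tilde g(f)\,(\omega\phi)(D)~.
\end{equation}
Uniqueness of $\tilde g$ and faithfulness of $\omega$ show that $\Ad$ is injective. For
surjectivity we have to show that $\tilde g$ comes from $\HM$.
\sk

The $\omega A'$-module $\der(\omega A')$ is finitely generated, so there is a
finite-dimensional subcomodule $E\subseteq\der(A')$ such that $\omega E$ generates it.
Transposing the morphisms $a'\otimes D\mapsto a'\,(1\otimes D)$ on $A'_B\otimes E$ and
$a\otimes D\mapsto\phi\big(a\,\phi^{-1}(1\otimes D)\big)$ on $A_B\otimes E$ gives morphisms
\begin{equation}
\iota:A'_B\longrightarrow\der(A')_B\otimes E^\ast~,\qquad
\kappa:A_B\longrightarrow\der(A')_B\otimes E^\ast~.
\end{equation}
The module $\der(\omega A')$ is faithful by Lemma \ref{lem:local}, hence $\omega\iota$ and
$\iota$ are injective. By \eqref{eqn:semilinear} we have
$\omega\kappa=\omega\iota\circ\tilde g$. The composite of $\kappa$ with the projection to
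the cokernel of $\iota$ is therefore killed by $\omega$, so it is zero. Thus
$\kappa=\iota\circ g$ for a morphism $g:A_B\to A'_B$, and $\omega g=\tilde g$. Since $\omega$
reflects equalities and isomorphisms, $g$ is a $B$-linear algebra isomorphism with
$\Ad_g=\phi$.
\end{proof}
\begin{cor}
Under the same hypotheses, $X_A\simeq X_{A'}$ if and only if $\der(A)\simeq\der(A')$ as Lie
algebra objects. Moreover, at every stage $B$, each equivariant $B$-linear derivation of
the Lie algebra $\der(A)_B$ is $\ad D$ for a unique $D\in j(\der(A))(B)$.
\end{cor}
\begin{proof}
For the first claim take $B=\bbK$. For the second, compare the tangent spaces at the
identity using Theorem \ref{theo:first} and $\Ad_{\id+\epsilon D}=\id+\epsilon\ad D$.
\end{proof}

\begin{ex}
Let $H$ be the twist by a Hopf $2$-cocycle of the coordinate Hopf algebra of a complex
affine algebraic group $G$. We may take for $\omega$ the functor which undoes the twist and
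forgets the $G$-action, so that $\omega A$ is the undeformed algebra. Theorem
\ref{theo:main} then applies to the deformation of every normal irreducible affine
$G$-variety of positive dimension. For a torus $G$ this includes noncommutative tori,
Connes-Landi spheres and deformations of singular normal affine toric varieties. For
$G=\bbC^{2n}$ acting on itself one gets the Moyal planes, for which $H$ is not cosemisimple.
\end{ex}
\begin{ex}
Let $b\in GL_m(\bbC)$ satisfy $\mathrm{tr}(b^{\mathrm{t}}\,b^{-1})=-2$. By \cite{Bichon},
the comodules over the Hopf algebra of the bilinear form $b$ are monoidally equivalent to
the representations of $SL_2$, the $m$-dimensional fundamental comodule $V$ corresponding
to $\bbC^2$. This yields a cotriangular structure and a functor $\omega$ for which
$\Free(V)$ is normal of dimension $2|0$. So Theorem \ref{theo:main} applies, although this
algebra has $m$ generators and a single quadratic relation, and grows exponentially for
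$m\geq3$.
\end{ex}

The last two examples show that the hypotheses are needed.
\begin{ex}
For $H=\bbC$, the non-normal algebras $\bbC[t^2,t^3]$ and $\bbC[t^3,t^4,t^5]$ are not
isomorphic. Their derivations are spanned by fields $t^{k+1}\,\partial_t$, and such a field
preserves either algebra exactly when $k\geq0$. Both therefore have the Lie algebra
$t\,\bbC[t]\,\partial_t$.
\end{ex}
\begin{ex}
Work in complex super vector spaces. Every $\Ad_g$ preserves the set of fields that vanish
at all closed points. In dimension $0|2$, the derivations of the Grassmann algebra on two
generators form $\fr{sl}(2|1)$, see \cite{Kac}. The negative supertranspose exchanges the
constant and the quadratic fields, so it is not of the form $\Ad_g$.
\sk

In dimension $1|1$ one has the well-known mirror automorphism of the $N{=}2$ superconformal
algebra. The derivations of $\bbC[t,\theta]$, with $\theta$ odd, are spanned by
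$T_f=f\partial_t+\frac12f'\theta\partial_\theta$, $Z_f=f\theta\partial_\theta$,
$G^+_f=f\theta\partial_t$ and $G^-_f=f\partial_\theta$, for $f\in\bbC[t]$. The non-zero
brackets are
\begin{gather*}
[T_f,T_h]=T_{fh'-f'h}~,\qquad[T_f,Z_h]=Z_{fh'}~,\qquad
[T_f,G^\pm_h]=G^\pm_{fh'-f'h/2}~,\\
[Z_f,G^\pm_h]=\pm G^\pm_{fh}~,\qquad[G^+_f,G^-_h]=T_{fh}+\tfrac12Z_{fh'-f'h}~.
\end{gather*}
Hence $T\mapsto T$, $Z\mapsto-Z$, $G^\pm\mapsto G^\mp$ is an automorphism. It sends
$\theta\partial_t$ to $\partial_\theta$, so it is not of the form $\Ad_g$.
\end{ex}

\appendix

\section{\label{app:technical}Technical details for Section \ref{sec:adjoint}}
We work over the algebraically closed field $\bbL$ of characteristic zero. Subalgebras and
ideals are $\bbZ_2$-graded, isomorphisms are even, and derivations and endomorphisms may
have either parity. Commutation is meant in the graded sense, $\pm$ denotes a Koszul sign,
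and codimension means total codimension. The notation $\Hom_C$ and $\End_C$ includes odd
maps.

\subsection{Formal vector fields}
The two lemmas of this subsection belong to the classical theory of Lie superalgebras of
Cartan type, cf.\ \cite{Rudakov,Kac,CK}. We include proofs of the precise forms that we use.
\sk

Let $\hC=\bbL[[z_1,\dots,z_n]]$ have $p$ even and $q$ odd variables, with $n=p+q\geq1$. Write
\begin{equation}
\hW=\bigoplus_i\hC\,\partial_i=\prod_{k\geq-1}W_k~,\qquad\hL_k=\prod_{l\geq k}W_l~,
\end{equation}
where the fields in $W_k$ have homogeneous coefficients of degree $k+1$. The Euler field
$\EE=\sum_iz_i\,\partial_i$ acts on $W_k$ by the scalar $k$. In particular $\hL_0$ is its own
normalizer. An element of $W_k$ with $k\geq0$ which commutes with $W_{-1}$ is zero; we refer
to this as transitivity. It implies
\begin{equation}\label{eqn:filtration}
\hL_{k+1}=\big\{D\in\hL_k\,:\,[D,\hW]\subseteq\hL_k\big\}\qquad(k\geq0)~.
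\end{equation}
Hence an automorphism or derivation which preserves $\hL_0$ preserves every $\hL_k$, and is
continuous.
\begin{lem}\label{lem:formal}~
\begin{itemize}
\item[a)] Every derivation $\delta$ of $\hW$ which preserves $\hL_0$ is inner.
\item[b)] Every automorphism $\phi$ of $\hW$ with $\phi(\hL_0)=\hL_0$ is conjugation by a
continuous automorphism of $\hC$.
\end{itemize}
\end{lem}
\begin{proof}
For a), subtract an inner derivation to achieve $\delta\EE\in W_0$. For $D\in W_k$ we have
$k\,\delta D=[\delta\EE,D]+[\EE,\delta D]$, and comparing degrees gives $\delta D\in W_k$. As
$W_0\to\End(W_{-1})$ is bijective, we can subtract another inner derivation to achieve
$\delta(W_{-1})=0$. Transitivity gives $\delta(W_k)=0$ by induction on $k$, so $\delta=0$ by
continuity.
\sk

For b), after a linear change of variables $\phi$ induces the identity on $\hW/\hL_0$. By
transitivity it then induces the identity on each $\hL_k/\hL_{k+1}$. So $\log\phi$ converges
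to an even derivation which raises the filtration. By a) it is $\ad D$ with $D$ even. From
$[D,\hW]\subseteq\hL_0$ we get $D\in\hL_0$, and then $D\in\hL_1$ by \eqref{eqn:filtration}.
Thus $\exp D$ converges on $\hC$, and $\phi$ is conjugation by it.
\end{proof}
\begin{lem}\label{lem:minimal}
Let $p|q$ be different from $1|1$ and $0|2$. Let $\fr{k}$ be a proper open subalgebra of
$\hW$ of codimension at most $n$. If $p=0$, assume that $\fr{k}$ contains the even part of
$\hW$. Then $\fr{k}=\hL_0$.
\end{lem}
\begin{proof}
It suffices to show that $\fr{k}\subseteq\hL_0$. Let first $p\geq1$. The associated graded
subalgebra $\fr{g}\subseteq\bigoplus_kW_k$ has the same codimension as $\fr{k}$ and contains
$W_k$ for large $k$. The bracket with a non-zero even element of $W_{-1}$ maps each
$W_{k+1}$ onto $W_k$, so the proper subalgebra $\fr{g}$ contains no such element. After a
linear change of variables, $\fr{g}\cap W_{-1}$ is therefore spanned by
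$\partial_1,\dots,\partial_r$, where $z_1,\dots,z_r$ are odd and $r\leq q<n$.
\sk

Consider the fields $\sum_{i>r}f_i(z_1,\dots,z_r)\,\partial_i$. Iterated brackets with
$\partial_1,\dots,\partial_r$ take any non-zero such field to a non-zero linear combination
of $\partial_{r+1},\dots,\partial_n$, so it cannot lie in $\fr{g}$. Hence
\begin{equation}
n\ \geq\ 2^r\,(n-r)\ \geq\ (r+1)\,(n-r)\ =\ n+r\,(n-r-1)~.
\end{equation}
For $r\geq1$ this forces $r=1$ and $n=2$, which is the excluded case $1|1$. So $r=0$, that
is $\fr{k}\subseteq\hL_0$.
\sk

Now let $p=0$. Then $\fr{k}$ contains $W_k$ for all even $k$, so it is the sum of the
$W_0$-modules $\fr{k}\cap W_k$. The modules $W_{-1}$ and $W_{q-1}$ are irreducible. Suppose
that $\fr{k}\not\subseteq\hL_0$, so that $W_{-1}\subseteq\fr{k}$. For $q=1$ this already
gives $\fr{k}=\hW$. For $q\geq3$ it gives $W_k=[W_{-1},W_{k+1}]\subseteq\fr{k}$ for odd
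$k\leq q-2$. Then $\fr{k}$ contains
$[z_1z_2\,\partial_2,\,z_2\cdots z_q\,\partial_3]=z_1\cdots z_q\,\partial_3$, and hence
$W_{q-1}$. Again $\fr{k}=\hW$, which is a contradiction.
\end{proof}

\subsection{Vector fields on normal superspaces}
Let $C$ be normal of dimension $p|q$, with $\Omega$ and $U$ as in Definition
\ref{def:normal}. Put $n=p+q$ and $W=\der(C)=\Hom_C(\Omega,C)$. By a point $x\in U$ we mean a
closed point. We write $\fr{m}_x$ for its maximal ideal, and $\hC_x$ and $\hW_x$ for the
$\fr{m}_x$-adic completions. Item d) below is a version of Seidenberg's theorem that
derivations preserve the singular locus \cite{Seidenberg}.
\begin{lem}\label{lem:local}
Let $x\in U$.
\begin{itemize}
\item[a)] $\hC_x\simeq\hC$ and $\hW_x\simeq\hW$.
\item[b)] The maps $C\to\hC_x$ and $W\to\hW_x$ are injective. In particular, $W$ is a
faithful $C$-module.
\item[c)] A linear operator on $W$ which commutes with $\End_C(W)$ is multiplication by an
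element of $C$. If $f\in\hC_x$ satisfies $f\,W\subseteq W$, then $f\in C$.
\item[d)] There is a $W$-stable ideal $\fr{s}\subseteq C$ whose zero set is the complement
of $U$.
\end{itemize}
\end{lem}
\begin{proof}
A non-zero ideal of $\hC$ which is stable under all $\partial_i$ contains a unit, as one
sees by differentiating away a monomial of lowest degree. We use this twice.
\sk

For a), choose homogeneous $z_i\in\fr{m}_x$ which give a basis of
$\fr{m}_x/\fr{m}_x^2\simeq\Omega/\fr{m}_x\Omega$. Near $x$ the $dz_i$ are a basis of
$\Omega$, and the dual derivations $\partial_i$ are a basis of $W$. The surjection
$\hC\to\hC_x$ intertwines the $\partial_i$. Its kernel is a proper stable ideal, hence zero.
\sk

For b), the kernel $\fr{r}=\bigcap_k\fr{m}_x^k$ of $C\to\hC_x$ is $W$-stable. At each point
$y\in U$ the ideal $\fr{r}\,\hC_y$ is then stable under $\hW_y=\hC_y\,W$, so it is zero or
everything. Thus the supports of $\fr{r}$ and $C/\fr{r}$ partition $U$ into two closed sets,
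of which the second contains $x$. By connectedness $\fr{r}$ vanishes on $U$, and
$\fr{r}=0$ by normality. A derivation which vanishes in $\hW_x$ takes values in $\fr{r}$,
so it is zero.
\sk

For c), such an operator is $C$-linear. Since $\End_C(W)$ commutes with localization, the
operator is, locally on $U$, central in a matrix superalgebra. On $U$ it is therefore
multiplication by a section of $\Gamma(U,C)=C$, and by b) the same holds on $W$. For the
second claim, note that every element of $\End_C(W)$ extends $\hC_x$-linearly, so it
commutes with $f$. Hence $f$ acts on $W$ as an element of $C$. It equals that element,
because $W$ generates the free module $\hW_x$.
\sk

For d), let $\fr{s}$ be the annihilator of the cokernel of
$\Omega\otimes_CW\to\End_C(\Omega)$. By the dual basis lemma, this cokernel is supported
exactly where $\Omega$ is not locally free. Each $D\in W$ acts on it by the Lie derivative,
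with $\mathcal{L}_D(f\,m)=D(f)\,m\pm f\,\mathcal{L}_D(m)$. So $f\in\fr{s}$ implies
$D(f)\in\fr{s}$.
\end{proof}
When a point $x\in U$ has been chosen we put $L_k:=\fr{m}_x^{k+1}\,W=W\cap\hL_k$. Then
$W/L_k=\hW_x/\hL_k$ and $\bigcap_kL_k=0$, and \eqref{eqn:filtration} holds for $W$ and the
$L_k$ by density. In particular $L_0$ contains no non-zero Lie ideal of $W$, since such an
ideal would lie in every $L_k$.
\sk

The next proof uses a bracket identity of a kind familiar from \cite{Grabowski,Siebert}.
\begin{lem}\label{lem:cofinite}
Let $\fr{h}\subseteq W$ be a subalgebra of finite codimension. There are distinct points
$y_1,\dots,y_r\in U$ and an integer $m$ such that $(\fr{s}\,\fr{n})^m\,W\subseteq\fr{h}$,
where $\fr{n}=\fr{m}_{y_1}\cdots\fr{m}_{y_r}$.
\end{lem}
\begin{proof}
If $p=0$, then $C$ is a Grassmann algebra by Lemma \ref{lem:local}. Its maximal ideal is
nilpotent and the claim is trivial. Let $p\geq1$. Consider the ideal
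$\fr{c}=\{f\in C:f\,W\subseteq\fr{h}\}$ and the subspace
$\fr{h}_1=\{D\in\fr{h}:[D,W]\subseteq\fr{h}\}$. The latter is the kernel of the action of
$\fr{h}$ on $W/\fr{h}$, so it has finite codimension $c$ in $W$.
\sk

Suppose that $D\in W$ and $f\in C$ are even, and that $D$ and $fD$ lie in $\fr{h}_1$. For all
$Y\in W$ we have
\begin{equation}
D(f)\,Y+Y(f)\,D=[D,f\,Y]-[f\,D,Y]\ \in\ \fr{h}~.
\end{equation}
Taking $Y=a\,D$ shows that $a\,D(f)\,D\in\fr{h}$ for all $a\in C$. Replacing $Y$ by
$D(f)\,Y$ then shows that $D(f)^2\,Y\in\fr{h}$. Hence $D(f)^2\in\fr{c}$.
\sk

Assume that $\fr{c}$ vanishes at $2c+1$ points of $U$. By the Chinese remainder theorem and
$p\geq1$, there are even $z\in C$ and $D_0\in W$ such that $z$ takes distinct values at
these points and $D_0(z)$ vanishes at none of them. By linear dependence modulo $\fr{h}_1$,
there is a non-zero polynomial $\alpha$ of degree at most $c$ with
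$D:=\alpha(z)\,D_0\in\fr{h}_1$. Likewise there is a non-constant polynomial $\beta$ of degree
at most $c+1$ with $\beta(z)\,D\in\fr{h}_1$. The square of
$D(\beta(z))=\alpha(z)\,\beta'(z)\,D_0(z)$ then lies in $\fr{c}$. So the non-zero polynomial
$\alpha\,\beta'$, of degree at most $2c$, has $2c+1$ roots. This is impossible.
\sk

Thus $\fr{c}$ vanishes at only finitely many points $y_i$ of $U$. By the Nullstellensatz it
contains a power of $\fr{s}\,\fr{n}$.
\end{proof}

\subsection{Isomorphisms and derivations}
Let $C'$ be a second normal algebra, whose associated objects are marked with a prime. We
regard $C$ and $C'$ as algebras of multiplication operators on $W$ and $W'$.
\begin{propo}\label{propo:iso}
If neither dimension is $1|1$ or $0|2$, then every Lie superalgebra isomorphism
$\phi:W\to W'$ satisfies $\phi\,C\,\phi^{-1}=C'$.
\end{propo}
\begin{proof}
By symmetry we may assume that $n'\leq n$. Choose a point $x'\in U'$ and put
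$\fr{h}=\phi^{-1}(L'_0)$. This subalgebra has codimension $n'$ and contains no non-zero
ideal of $W$. Take $y_i$, $\fr{n}$ and $m$ from Lemma \ref{lem:cofinite}. By Lemma
\ref{lem:local} d), $\fr{a}:=\fr{s}^m\,W$ is a non-zero Lie ideal, so
$\fr{a}\not\subseteq\fr{h}$.
\sk

Since $\fr{s}+\fr{n}=C$, the modules $\fr{a}$ and $W$ have the same $\fr{n}$-adic completion
$\prod_i\hW_{y_i}$. As $\fr{h}\cap\fr{a}\supseteq\fr{n}^m\,\fr{a}$, the closure $\fr{k}$ of
$\fr{h}\cap\fr{a}$ in this product is an open subalgebra. Its codimension is
$\dim\fr{a}/(\fr{h}\cap\fr{a})$, which lies between $1$ and $n'$. For some $x=y_i$, the open
subalgebra $\fr{k}\cap\hW_x$ of $\hW_x$ is therefore proper and of codimension at most $n$.
If $p=0$, then $W$ is finite-dimensional, so $p'=0$ and $\fr{k}=\fr{h}$ contains the even
part of $W=\hW_x$. In all cases Lemma \ref{lem:minimal} gives $\fr{k}\cap\hW_x=\hL_0$.
\sk

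Now $\fr{h}$ normalizes $\fr{h}\cap\fr{a}$, hence $\fr{k}$, hence $\hL_0\subseteq\hW_x$. As
$\hL_0$ is its own normalizer, we get $\fr{h}\subseteq L_0=\fr{m}_x\,W$, and $n'\leq n$
forces equality. So $\phi(L_0)=L'_0$. It follows that $p|q=p'|q'$, and that
$\phi(L_k)=L'_k$ for all $k$ by \eqref{eqn:filtration}. Hence $\phi$ extends to the
completions at $x$ and $x'$. By Lemma \ref{lem:formal} b) the extension is conjugation by an
isomorphism $\sigma:\hC_x\to\hC'_{x'}$. For $f\in C$, the operator $\phi\,f\,\phi^{-1}$ on
$W'$ is multiplication by $\sigma(f)$, so $\sigma(f)\in C'$ by Lemma \ref{lem:local} c). In
the same way $\sigma^{-1}(C')\subseteq C$.
\end{proof}
\begin{propo}\label{propo:inner}
For every normal $C$, every derivation $\delta$ of $W$ is inner.
\end{propo}
\begin{proof}
Fix a point $x\in U$. The subalgebra $\{D\in L_0:\delta D\in L_0\}$ has finite codimension.
By Lemma \ref{lem:cofinite} there are $m\geq2$ and an ideal $\fr{b}$ with
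$\fr{b}+\fr{m}_x=C$ such that
\begin{equation}\label{eqn:deltasmall}
\delta\big(\fr{m}_x^m\,\fr{b}\,W\big)\subseteq L_0~.
\end{equation}
Choose an even $Y\in\fr{b}^2\,W$ which is congruent to the Euler field modulo $\hL_1$. Then
$\ad Y$ maps $W$ into $\fr{b}\,W$ and acts by $k$ on $L_k/L_{k+1}$ for $k\geq-1$. Replacing
$\delta$ by $\delta-\ad(\delta Y)$, we may assume that $\delta Y\in L_0$. This preserves
\eqref{eqn:deltasmall}, since $[W,L_1]\subseteq L_0$. For all $D\in L_0$ we now have
\begin{equation}\label{eqn:deltaY}
\delta[Y,D]=[\delta Y,D]+[Y,\delta D]\equiv-\delta D\pmod{L_0}~.
\end{equation}
The element $\prod_{k=0}^m(\ad Y-k)\,D$ lies in
$L_{m+1}\cap\fr{b}\,W\subseteq\fr{m}_x^m\,\fr{b}\,W$. Applying $\delta$ to it and using
\eqref{eqn:deltasmall} and \eqref{eqn:deltaY}, we find
$\prod_{k=0}^m(-1-k)\,\delta D\in L_0$. Hence $\delta$ preserves $L_0$, and by
\eqref{eqn:filtration} all $L_k$.
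\sk

So $\delta$ extends to $\hW_x$, where it equals $\ad\widehat{D}$ by Lemma
\ref{lem:formal} a). For $f\in C$ and $D\in W$ we have
$\widehat{D}(f)\,D=\delta(f\,D)\pm f\,\delta D\in W$. Lemma \ref{lem:local} c) gives
$\widehat{D}(f)\in C$, so $\widehat{D}\in W$.
\end{proof}

These two propositions combine to a statement over an arbitrary parameter space.
\begin{theo}\label{theo:families}
Let $C$ and $C'$ be normal, neither of dimension $1|1$ or $0|2$, and let $S$ be a finitely
generated supercommutative algebra. Every $S$-linear Lie superalgebra isomorphism
$\phi:S\otimes W\to S\otimes W'$ equals $\Ad_g$ for a unique $S$-algebra isomorphism
$g:S\otimes C\to S\otimes C'$, and $\phi(f\,D)=g(f)\,\phi(D)$ for all $f\in S\otimes C$ and
$D\in S\otimes W$.
\end{theo}
\begin{proof}
We first show that
\begin{equation}\label{eqn:conjugate}
\phi\,(S\otimes C)\,\phi^{-1}=S\otimes C'
\end{equation}
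as algebras of operators on $S\otimes W'$. Suppose that $S$ is finite-dimensional and local,
with maximal ideal $\fr{m}$. Write $\phi=(\id\otimes\phi_0)\circ\psi$, where $\phi_0$ is the
reduction of $\phi$ modulo $\fr{m}$. Proposition \ref{propo:iso} deals with the first
factor. The second is unipotent, and its logarithm has the form
$\sum_\nu s_\nu\otimes\delta_\nu$, for a homogeneous basis $s_\nu$ of $\fr{m}$ and
derivations $\delta_\nu$ of $W$. By Proposition \ref{propo:inner}, $\psi=\exp(\ad D)$ for an
even $D\in\fr{m}\otimes W$. The operator identity
\begin{equation}\label{eqn:anchor}
[\ad D,f]=D(f)
\end{equation}
then gives $\psi\,f\,\psi^{-1}=(\exp D)(f)$ for $f\in S\otimes C$. This proves
\eqref{eqn:conjugate} for such $S$.
\sk

For general $S$, take a homogeneous $f\in C$ and put $P=\phi\,f\,\phi^{-1}$. Let
$T\in\End_{C'}(W')$. By the previous step applied to $S/\fr{m}^r$, the commutator
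$[P,\id\otimes T]$ takes values in $\fr{m}^r\otimes W'$, for every maximal ideal $\fr{m}$ of
$S$ and every $r$. It vanishes by \eqref{eqn:krull}. Expand
$P(1\otimes D)=\sum_\nu s_\nu\otimes P_\nu(D)$ in a homogeneous basis of $S$. Each $P_\nu$
then commutes with $\End_{C'}(W')$, so $P_\nu\in C'$ by Lemma \ref{lem:local} c). All but
finitely many $P_\nu$ kill a fixed finite generating set of $W'$, and hence are zero. Thus
$P\in S\otimes C'$. By $S$-linearity and symmetry, \eqref{eqn:conjugate} follows.
\sk

As the modules are faithful, $g(f):=\phi\,f\,\phi^{-1}$ defines an $S$-algebra isomorphism,
with $\phi(f\,D)=g(f)\,\phi(D)$. The identity \eqref{eqn:anchor} holds for all
$D\in S\otimes W$, and conjugating it by $\phi$ gives $\phi(D)(g(f))=g(D(f))$. This says
that $\phi=\Ad_g$. Conversely, any $g$ satisfies $\Ad_g(f\,D)=g(f)\,\Ad_g(D)$, so it is
determined by $\Ad_g$.
\end{proof}

\end{document}
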